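# A THRESHOLD OF ILL-POSEDNESS FOR CHAOS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The ill-posedness of the inverse problem $f^n(x)=y$ is measured by the number $\ell_n$ of injective branches of $f^n$. Sengupta proposed that chaos in one dimension is maximal ill-posedness, while observing that growth of $\ell_n$ is not by itself sufficient. This paper determines how much growth is sufficient. For every piecewise monotone interval map with $N$ branches and entropy $h$, continuous or not, we prove that $\log\ell_n-nh$ lies between $0$ and $(N-1)(\log n)^2$ plus explicit lower-order terms, with logarithms in base 2. The leading coefficient is optimal within a factor of two. Thus a single iterate with quasi-polynomially many branches can certify positive entropy. For continuous maps the threshold is found exactly: $\log\ell_n/(\log n)^2$ converges to $0$, $\frac12$ or $\infty$. The middle value occurs precisely at the accumulation of period doubling, where $\ell_n$ is the binary partition function up to a polynomial factor, whatever the number of turning points. We also answer a question of Gomes and Carneiro on lap numbers and polynomial entropy.

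## Prologue

*The three items below are paraphrases.*

**1.** *A one-dimensional system is chaotic when its iterates become maximally non-injective. A growing number of injective branches is needed for this, but is not enough.* (Sengupta, 2003)

**2.** *Topological entropy is the exponential growth rate of the number of branches.* (Misiurewicz and Szlenk, 1980)

**3.** *Is the polynomial growth rate of this number a lower bound for polynomial entropy?* (Gomes and Carneiro, 2021; Roth, Roth and Snoha, 2021)

## 1. Introduction

Our aim is to turn the first statement of the Prologue into a quantitative theorem. Sengupta (2003) orders the iterates of a map by their number of injective branches, and defines chaos by maximality in this order together with a condition on the graphical limit. That criterion is supported by examples. It specifies no rate of growth, and is not proved equivalent to an independent notion of chaos. A rate is certainly needed: the $n$th iterate of $2.5x(1-x)$ has $2n$ branches, yet every orbit converges. We take chaos to mean positive entropy, and find the rate of growth that forces it. Standard background is placed in two Tutorials.

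***Begin Tutorial1: Branches, Entropy and Periods***

All logarithms have base 2, and $\lambda:=\log n$ throughout. Let $N\ge2$, let $0=c_0<\dots<c_N=1$ be the *cuts*, and put $Z_i=(c_{i-1},c_i)$. An *$N$-branch map* is a map $f:[0,1]\to[0,1]$ that is continuous and strictly monotone on each $Z_i$. A word $i_0\dots i_{n-1}$ is *admissible* if
$$\{x: f^k(x)\in Z_{i_k}\text{ for }0\le k<n\}$$
is nonempty. This set is then an open interval that carries an injective branch of $f^n$.

The number $\ell_n$ of admissible words of length $n$ is nondecreasing and submultiplicative. The *entropy* is
$$h=\lim_n\frac{\log\ell_n}{n}=\inf_n\frac{\log\ell_n}{n}.\tag{1}$$
Unless $y$ is a forward image of a cut, $f^n(x)=y$ has at most $\ell_n$ solutions.

When $f$ is continuous we take $c_1,\dots,c_{N-1}$ to be its turning points. Then $\ell_n$ is the lap number of $f^n$, it bounds the number of solutions for every $y$, and $h$ is the topological entropy (Misiurewicz and Szlenk, 1980).

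We use three facts about arbitrary continuous interval maps; see Ruette (2017) for the first two.

(F1) If an iterate maps each of two disjoint compact intervals over both (a *horseshoe*), the entropy is positive.

(F2) The entropy is zero iff every period is a power of 2. The periods are then $1,2,\dots,2^K$, or all powers of 2, in which case we put $K=\infty$. The map is said to have *type* $2^K$.

(F3) (Block, 1979) Let the entropy be zero, and let $P$ be an orbit of finite period $2^K$. For $0\le k\le K$, divide $P$ into $2^k$ *blocks of rank $k$*, each consisting of $2^{K-k}$ consecutive points. Then the map permutes these blocks cyclically.

For $0\le K\le\infty$ define
$$b_K(n)=\#\Big\{(k_j)_{1\le j<K}:\ k_j\in\mathbb Z_{\ge0},\ \sum_j k_j2^j\le n\Big\}.$$
For finite $K$ this is at most $(n+1)^K$. The function $b=b_\infty$ counts the partitions of $n$ into powers of 2. By Mahler (1940) and de Bruijn (1948),
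$$\log b(n)=\tfrac12\lambda^2-\lambda\log\lambda+O(\lambda).\tag{2}$$

***End Tutorial1***

Equation (1) leaves every subexponential rate open when $h=0$. Our main conclusions are that almost all these rates are impossible, and that the largest possible one can be located.

- For all $N$-branch maps, $\log\ell_n-nh\le(N-1)\lambda^2+15N(\lambda+1)+N\log N$ (Theorem 3.1).
- For continuous maps of type $2^K$, the ratio $\ell_n/b_K(n)$ lies between two powers of $n$ that depend only on $N$ (Theorem 4.1).
- With discontinuities, zero entropy permits $\log\ell_n\ge(\frac{N-1}2-o(1))\lambda^2$ (Theorem 5.1).
- The third item of the Prologue has an affirmative answer (Theorem 6.1).

The closest earlier results are the following. Kneading theory makes $\sum\ell_nt^n$ meromorphic in the unit disc (Milnor and Thurston, 1988; for discontinuous maps see Rugh and Tan, 2015, and Oliveira, 2026). For a fixed map with $h>0$ this gives $\ell_n=O(n^d2^{nh})$, with constants depending on the map. For $h=0$, meromorphy alone gives only subexponential growth. The unimodal Feigenbaum map has kneading determinant $\prod_k(1-t^{2^k})$, so binary partitions are implicit in Milnor and Thurston's formulas for that map. Buzzi (2006, Problem 1) suggested studying the rate of convergence in (1) with Hofbauer's diagram. Roth, Roth and Snoha (2021) showed that polynomial entropy is an integer or infinite, and is infinite at type $2^\infty$. We know of no earlier quasi-polynomial bound for general piecewise monotone maps.

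The diagram of Sec. 2 and its bounded width are due to Hofbauer (1981). Removing vertices that meet all cycles, and using signed transition matrices, are methods of Block, Guckenheimer, Misiurewicz and Young (1980). The estimates that drive the proofs are Lemmas 2.2, 2.3 and 4.3. Secs. 3 to 6 establish the four conclusions in order.

## 2. The ill-posed problem and its diagram

To continue a branch of $f^n$, one needs to know only its image. We record these images, and let each endpoint remember where and when it was created.

**Definition 2.1. *Marked diagram.*** A *germ* is an endpoint of some $Z_i$ together with the index $i$. There are $2N$ germs. The $2N-2$ germs not at $0$ or $1$ are *inner*.

A *state* is an open interval $D\subseteq Z_i$, each of whose endpoints has a label $(\gamma,a)$ consisting of a germ $\gamma$ and an *age* $a\ge0$. Its *letter* is $i$, and its *level* is the larger of its two ages. The *initial states* are the $Z_i$, each endpoint labelled by its own germ and age $0$.

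From a state with interval $D$ there is one arrow for each nonempty $D'=f(D)\cap Z_j$. The endpoints of $D'$ are labelled as follows.

(a) An endpoint of $D'$ that is an endpoint of $f(D)$ is *inherited*. It takes the label of the corresponding endpoint of $D$, with the age increased by one.

(b) Any other endpoint of $D'$ lies inside $f(D)$ and is *born*. It takes the corresponding germ of $Z_j$, which is inner, and age $0$.

The diagram consists of all states reachable from the initial states. $\square$

Two properties follow from the definition.

(D1) A path is determined by its first state and its letters. A subinterval of its first interval follows these letters and is mapped homeomorphically onto its last interval. Hence at most $\ell_m$ paths with $m$ arrows leave any state. Exactly $\ell_n$ paths with $n$ vertices start at initial states.

(D2) Let a state have interval $D$ and ages $(a,a')$. If $f(D)$ contains no cut, its only successor has ages $(a+1,a'+1)$. Otherwise it has successors with ages $(a+1,0)$ and $(a'+1,0)$, and at most $N-2$ others, all initial. In particular the level rises by at most one along an arrow.

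**Lemma 2.1.** *Each level contains at most $2N$ states, and at most $2N-2$ of these lie on closed paths. A closed path is determined by its periodic sequence of letters.* $\square$

**Proof.** We first show that if $u_0\to\dots\to u_m$ is a path and $u_m$ has level at most $m$, then the letters of the path determine $u_m$. Let $u'_0\to\dots\to u'_m$ be the path with the same letters from an initial state. The intervals satisfy $D_k\subseteq D'_k$.

An endpoint of $u_m$ of age $a$ has an ancestor of age $0$ at time $m-a$. If $m-a=0$, this ancestor is also an endpoint of $u'_0$, with the same label. Otherwise it is a cut inside $f(D_{m-a-1})\subseteq f(D'_{m-a-1})$, so it is born in both paths. From then on it is a common endpoint, and it is inherited in one path iff it is inherited in the other. Hence $u_m=u'_m$.

The assertion on closed paths follows on taking $m$ large. Next let a state of level $a$ carry the label $(\gamma,a)$. The last $a+1$ letters of a path from an initial state to it are the first $a+1$ letters of the one-sided itinerary of $\gamma$. So $(\gamma,a)$ determines the state. On a closed path every endpoint descends from a birth, so $\gamma$ is inner. $\blacksquare$

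**Lemma 2.2.** *A closed path with $L$ arrows has all its levels below $2L$. It contains a state whose level is $0$ or a power of $2$.* $\square$

**Proof.** Extend the path periodically in both directions. An endpoint of age $a\ge2L$ would have ancestors of ages $a-L$ and $a-2L$ in the same state. This is impossible, since a state has only two endpoints.

Let $A$ be the largest level on the path. We may assume $A\ge1$; choose $k$ with $2^k\le A<2^{k+1}$. Suppose that no level equals $2^k$. Levels rise by at most one and the path is closed, so all its levels exceed $2^k$.

Take an endpoint that reaches age $A$, and let it be born at time $\tau$. At that time the other endpoint has age greater than $2^k$. At time $\tau+2^k$ the other endpoint again has age greater than $2^k$, so it has been inherited ever since time $\tau$. Its age therefore exceeds $2^{k+1}>A$, a contradiction. $\blacksquare$

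A path is *simple* if it repeats no state.

**Lemma 2.3.** *At most $N^Nn(n+1)^{8N}$ simple paths with at most $n$ vertices start at initial states.* $\square$

**Proof.** For a state $u$ with ages $(a,a')$ put $H(u)=a+a'+1$. Give the arrow $u\to u'$ the weight
$$\frac{H(u')}{H(u)+4},$$
divided further by $N$ if $u'$ is initial. By (D2), the weights leaving $u$ sum to at most one. Indeed, a single successor has $H(u')=H(u)+2$. In the other case the two noninitial successors contribute $H(u)+3$ to the numerator, and the initial ones contribute less than $1$.

Multiply weights along paths. The paths with $m$ vertices from a given initial state then have total weight at most one.

Let $u_1\to\dots\to u_m$ be a simple such path, with $m\le n$. It enters initial states at most $N-1$ times, its levels are below $n$, and it uses at most $2N$ states of each level. Also $H(u_1)=1$, and $H$ is at least the level plus one. Its weight is therefore at least
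$$N^{1-N}H(u_m)\prod_{k<m}\frac{H(u_k)}{H(u_k)+4}\ \ge\ N^{1-N}\prod_{a=1}^n\Big(\frac a{a+4}\Big)^{2N}\ \ge\ N^{1-N}(n+1)^{-8N},$$
where we used $1+4/a\le(1+1/a)^4$. So there are at most $N^{N-1}(n+1)^{8N}$ such paths. Sum over $m$ and over the $N$ initial states. $\blacksquare$

***Begin Tutorial2: Erasing Loops***

The following is standard; see Lawler (2018). Cut a path at the last visit to its first vertex $u_1$. Call the next vertex $u_2$, cut at the last visit to $u_2$, and continue. This expresses the path uniquely as a simple path $\sigma=(u_1,\dots,u_m)$, its *skeleton*, with a closed path inserted at each $u_i$ that avoids $u_1,\dots,u_{i-1}$.

Let $V$ be a finite directed graph. Let $0<t\le1$ be smaller than the reciprocal of the spectral radius of its adjacency matrix $A$. Give a path with $L$ arrows the weight $t^L$. For $S\subseteq V$ put $\Delta(S)=\det(I-tA_S)$, with $\Delta(\emptyset)=1$. By Cramer's rule, the total weight of the closed paths at $u$ within $S$, including the trivial one, is
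$$g_S(u)=\frac{\Delta(S\setminus\{u\})}{\Delta(S)}\ge1.$$
Thus $0<\Delta(S)\le1$, and for any enumeration $v_1,v_2,\dots$ of $V$,
$$\frac1{\Delta(V)}=\prod_j g_{V\setminus\{v_1,\dots,v_{j-1}\}}(v_j).\tag{3}$$
The same telescoping shows that the paths with skeleton $\sigma$ have total weight
$$t^{m-1}\frac{\Delta(V\setminus\sigma)}{\Delta(V)}\le\frac1{\Delta(V)}.\tag{4}$$

***End Tutorial2***

## 3. Ill-posedness beyond a quasi-polynomial bound is chaos

**Theorem 3.1.** *For every $N$-branch map and every $n\ge1$,*
$$0\le\log\ell_n-nh\le E_N(n):=(N-1)\lambda^2+15N(\lambda+1)+N\log N.\qquad\square$$

**Proof.** The first inequality is (1). For the second, let $V$ be the set of states of level below $n$, and put
$$s=\exp(-1/n),\qquad t=s\,2^{-h}.$$
By (D1), the spectral radius of $V$ is at most $2^h$. The $\ell_n$ paths with $n$ vertices from initial states all stay in $V$. Lemma 2.3 and (4) give
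$$\ell_n\,t^{n-1}\le\frac{N^Nn(n+1)^{8N}}{\Delta(V)}.\tag{5}$$

Call a state of $V$ a *checkpoint* if it lies on a closed path and its level is $0$ or a power of 2. List the checkpoints first in (3). By Lemma 2.2 no closed path remains after their removal, so all later factors equal $1$.

The factor belonging to a checkpoint is $1/(1-\phi(t))$, where $\phi$ is the generating series of its first-return loops in the relevant subgraph. This factor is finite for every argument below $2^{-h}$, so $\phi(2^{-h})\le1$ by monotone convergence. If all these loops have length at least $L$, it follows that $\phi(t)\le s^L$.

At level $2^k$ we may take $L=2^{k-1}$, by Lemma 2.2. Since $1-\exp(-y)\ge y/2$ on $[0,1]$, the factor is at most $4n/2^k$. There are at most $2N-2$ checkpoints at this level. At level $0$ there are at most $N$ checkpoints, each with factor at most $2n$. Hence
$$\log\frac1{\Delta(V)}\le N(\lambda+1)+(2N-2)\sum_{0\le k\le\lambda}(\lambda+2-k)\le N(\lambda+1)+(N-1)(\lambda^2+6\lambda+5).$$
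Insert this in (5), using $-\log t^{n-1}\le nh+2$ and $\log(n+1)\le\lambda+1$. We obtain
$$\log\ell_n\le nh+(N-1)\lambda^2+(15N-5)\lambda+(14N-3)+N\log N.\qquad\blacksquare$$

**Corollary.** *An $N$-branch map has positive entropy iff $\log\ell_n>E_N(n)$ for at least one $n$. For every $n$,*
$$\frac{\log\ell_n-E_N(n)}n\le h\le\frac{\log\ell_n}n.\qquad\square$$

In particular, growth such as $2^{\sqrt n}$ or $2^{(\log n)^3}$ never occurs.

## 4. The edge of chaos has a universal degree of ill-posedness

For continuous maps of zero entropy, the number of turning points disappears from the leading terms.

**Theorem 4.1.** *Let $f$ be a continuous $N$-branch map of zero entropy and type $2^K$, where $0\le K\le\infty$. For every $n\ge1$,*
$$n^{-2}\,b_K(n)\le\ell_n\le N^N(n+1)^{11N+2}\,b_K(n).\qquad\square$$

Together with (1) and (2) this gives the following classification.

**Corollary.** *Every continuous $N$-branch map belongs to exactly one of three classes.*

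| Class | Growth of $\log\ell_n$ | $\lim\ \log\ell_n/(\log n)^2$ |
|---|---|---|
| Order: type $2^K$ with $K<\infty$ | $O(\lambda)$ | $0$ |
| Edge of chaos: type $2^\infty$ | $\frac12\lambda^2-\lambda\log\lambda+O(\lambda)$ | $\frac12$ |
| Chaos: $h>0$ | $nh+o(n)$ | $\infty$ |

*Moreover, $h>0$ iff $\ell_n>N^N(n+1)^{11N+2}b(n)$ for at least one $n$.* $\square$

### 4.1. Period doubling produces many solutions

Let $P$ be as in (F3). Its *gaps* are the open intervals between consecutive points of $P$. The gap between the two halves of a block of rank $k<K$ has *rank $k$*. The next lemma counts paths along a chain of covering cycles, as is done with the one-way horseshoes of Roth, Roth and Snoha (2021).

**Lemma 4.1.** *Let $g$ be any continuous interval map of zero entropy, and $P$ an orbit of period $2^K$, where $1\le K<\infty$. Let $y$ lie in a gap of rank $K-1$, and let $n\ge2^K$. Then $g^n(x)=y$ has at least $b_K(n-2^K)$ solutions for which $x,g(x),\dots,g^n(x)$ all lie in gaps.* $\square$

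**Proof.** Write $G\to G'$ if $g(G)\supseteq G'$. Let $G$ be the middle gap of a block $B$ of rank $k$. Its endpoints map into different halves of $g(B)$, so $G$ covers the middle gap of $g(B)$. Thus the gaps of rank $k$ form a cycle of length $2^k$.

If $k\le K-2$, the endpoints of $G$ lie in the two inner quarters of $B$. The quarters of all the blocks of rank $k$ are permuted cyclically, so some inner quarter maps to an outer quarter. The corresponding $G$ then also covers a gap of rank $k+1$.

We can therefore fix a path from the gap of rank $0$ to the gap containing $y$, passing through the ranks in order and having fewer than $2^K$ arrows. Insert $k_j$ extra turns of the cycle of rank $j$, for $1\le j<K$, where $\sum k_j2^j\le n-2^K$. Bring the length up to $n$ with the loop of rank $0$. Different tuples give different paths, and pulling $y$ back along them gives different solutions. $\blacksquare$

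A tuple counted by $b_K(n)$ has at most $\lambda$ entries that can be nonzero. It is determined by the numbers $\lfloor k_j/4\rfloor$ and the residues of the $k_j$ modulo 4. Hence $b_K(n)\le n^2b_K(\lfloor n/4\rfloor)$. For $n\ge4$, $K\ge1$ and $K'=\min(K,\lfloor\lambda\rfloor-1)$, we obtain
$$b_{K'}(n-2^{K'})\ge b_{K'}(\lfloor n/4\rfloor)=b_K(\lfloor n/4\rfloor)\ge n^{-2}b_K(n).\tag{6}$$
Lemma 4.1, applied to an orbit of period $2^{K'}$, now proves the lower bound of Theorem 4.1. The cases $n<4$ and $K=0$ are trivial.

### 4.2. Continuity permits only one cycle per doubling

In this subsection $f$ is a continuous $N$-branch map with $h=0$.

Suppose a directed graph has subexponentially many paths from each vertex. Then every strongly connected component that contains an arrow is a single simple cycle, because two different first-return loops would generate exponentially many paths. By (D1) this applies to our diagram. A *chain* is a sequence of distinct cycles of the diagram, each reachable from the preceding one.

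A *cycle of intervals* is a finite union $X$ of disjoint nondegenerate compact intervals that $f$ permutes cyclically, mapping each onto the next. Let $q(X)$ be their number.

**Lemma 4.2.** *Let $Y\subseteq X$ be cycles of intervals such that every turning point in $X$ lies in $Y$. Up to shift, the backward orbits in $X\setminus Y$ realize at most*
$$\log\frac{q(Y)}{q(X)}+2$$
*periodic sequences of letters.* $\square$

**Proof.** Call the components of $X\setminus Y$ gaps. A gap is *inner* if both its endpoints lie in $Y$, and *outer* otherwise. The map $f$ is strictly monotone on the closure of each gap, and each gap has a single letter. Draw an arrow $G\to G'$ when $f(G)$ meets $G'$.

The image of an inner gap has both endpoints in $Y$. It therefore meets only inner gaps, and covers every gap that it meets.

The image of an outer gap has an endpoint in $Y$, so it meets at most one outer gap. There are at most $2q(X)$ outer gaps, and every closed path has length divisible by $q(X)$. The outer gaps thus carry at most two cycles, which are disjoint.

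Among inner gaps, different paths of length $n$ with the same last gap give different solutions of an equation $f^n(x)=y$. Their number is subexponential, so the strongly connected components that contain arrows are again single cycles. To count them, define a linear map on the span of the inner gaps by
$$MG=\varepsilon(G)\sum_{G\to G'}G',$$
where $\varepsilon(G)=\pm1$ is the orientation of $f$ on $G$.

Let $\partial G$ be the formal difference of the components of $Y$ adjacent to $G$, right minus left. Let $\Pi$ be the cyclic permutation of the components of $Y$. Telescoping gives $\partial M=\Pi\partial$. Moreover, $\partial$ is an isomorphism onto the kernel of the natural map $\mathbb R^{q(Y)}\to\mathbb R^{q(X)}$ that sends each component of $Y$ to the component of $X$ containing it. Therefore
$$\det(zI-M)=\frac{z^{q(Y)}-1}{z^{q(X)}-1},\qquad\det(I-M)=\frac{q(Y)}{q(X)}.$$

On the other hand, block triangular form gives $\det(I-M)=\prod_C(1-\varepsilon_C)$. Here $C$ runs over the cycles of inner gaps and $\varepsilon_C$ is the product of the signs on $C$. The determinant is nonzero, so every factor equals $2$. There are consequently exactly $\log(q(Y)/q(X))$ such cycles.

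Finally, an infinite backward path in this finite graph eventually runs around one cycle. If its letters are periodic, they are those of that cycle. $\blacksquare$

**Lemma 4.3.** *Let $f$ have type $2^K$, and let $C_1,\dots,C_m$ be a chain with lengths $p_1,\dots,p_m$. Then $p_m\ge2^{m-3N}$ and $m\le K+3N$.* $\square$

**Proof.** Choose a state on $C_j$, with interval $D_j$. Since $f^{p_j}(D_j)\supseteq D_j$, each of the sets
$$O_{j,r}=\bigcup_{k\ge0}f^{kp_j+r}(D_j),\qquad0\le r<p_j,$$
is an increasing union of intervals, and $f$ maps each onto the next in cyclic order. The closure $X_j$ of their union is thus a cycle of intervals, and $q_j:=q(X_j)$ divides $p_j$.

Reachability gives $X_1\supseteq X_2\supseteq\cdots$, so the $q_j$ are nondecreasing. A fixed point of $f^{q_j}$ in $X_j$ has period $q_j$, so $q_j\le2^K$. It is therefore enough to prove
$$m\le\log q_m+3N.\tag{7}$$

The set of turning points in $X_j$ decreases with $j$. The indices thus split into at most $N$ runs on which this set is constant. Take one run $j_0\le j\le j_1$, and put
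$$X=X_{j_0},\qquad Y=X_{j_1},\qquad D=D_{j_1},\qquad p=p_{j_1}.$$
We claim that $D_j\not\subseteq Y$ for $j_0\le j<j_1$.

Fix a path, with $a$ arrows, from the chosen state of $C_j$ to that of $C_{j_1}$. Let $B_k\subseteq D_j$ be the interval that follows $k$ turns of $C_j$ and then this path. Then $f^{kp_j+a}(B_k)=D$. The $B_k$ are pairwise disjoint, because their paths leave $C_j$ at different times.

Suppose that $D_j\subseteq Y$. All but finitely many $\overline{B_k}$ avoid the endpoints of the intervals $O_{j_1,r}$, and so lie inside one of these intervals. We can thus choose $k<k'$, congruent modulo $p$, such that $\overline{B_k}$ and $\overline{B_{k'}}$ are disjoint and lie in the same $O_{j_1,r}$. That union is increasing, so both lie in a single image $f^i(D)$.

Since $f^p(D)\supseteq D$, the iterate $f^{k'p_j+a}$ maps both $B_k$ and $B_{k'}$ over $D$. Hence $f^{k'p_j+a+i}$ has a horseshoe, contrary to (F1). This proves the claim.

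Pull a point of $D_j\setminus Y$ backward around $C_j$. The resulting backward orbit lies in $X$, and it avoids the forward invariant set $Y$. Its letters are those of $C_j$. Different cycles have different letter sequences by Lemma 2.1, so Lemma 4.2 gives
$$j_1-j_0+1\le\log(q_{j_1}/q_{j_0})+3.$$
Summing over the runs proves (7). $\blacksquare$

**Proof of the upper bound in Theorem 4.1.** Consider the paths with $n$ vertices that start at an initial state and have a given skeleton. The cycles met by the skeleton form a chain $C_1,\dots,C_m$. A nontrivial closed path can be inserted only at the first vertex of the skeleton on each $C_i$, and it consists of $k_i$ full turns. Thus the path is determined by integers $k_i\ge0$ with $\sum k_ip_i\le n-1$.

Lemma 4.3, applied to initial segments of the chain, gives $p_{3N+j}\ge2^j$. The indices $3N+j$ with $1\le j<K$ therefore allow at most $b_K(n)$ choices altogether. There are at most $3N+1$ other indices, each allowing at most $n$ choices. By Lemma 2.3,
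$$\ell_n\le N^Nn(n+1)^{8N}\cdot n^{3N+1}\,b_K(n)\le N^N(n+1)^{11N+2}b_K(n).\qquad\blacksquare$$

## 5. Discontinuities multiply the threshold

A discontinuity lets an orbit leave one period-doubling cascade and begin another. The dependence on $N$ in Theorem 3.1 is therefore necessary.

**Theorem 5.1.** *For every $N\ge2$ there is an $N$-branch map with $h=0$ and*
$$\log\ell_n\ge(N-1)\big(\tfrac12\lambda^2-\lambda\log\lambda\big)-O(\lambda).\qquad\square$$

**Proof.** Let $Q(x)=\mu x(1-x)$ be the logistic map of type $2^\infty$. For $N=2$, take $f=Q$ and apply Theorem 4.1. Now let $r=N-2\ge1$.

*Construction.* Let $T(x)=1-|1-2x|$. There is a height $v\in(2/3,1)$ for which the truncated tent map $T_v=\min(T,v)$ has type $2^\infty$; see Burns and Hasselblatt (2011). Put $\theta=1-v$ and $v_i=1-\theta^i$. Let $J_i$ be the open interval of length $\theta^i$ centred at $\frac12$. Then $J_1\subset(0,v)$ is the interior of the plateau of $T_v$, and $T(J_i)=(v_i,1]$.

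Let $\varphi_i:[0,1]\to\overline{J_i}$ and $\psi_i:[v_i,1]\to[0,1]$ be the increasing affine bijections. They satisfy
$$\psi_i\circ T\circ\varphi_i=T,\qquad\varphi_i(J_1)=J_{i+1}.$$
Write $Q=R\circ T$, where $R(y)=\mu\frac y2(1-\frac y2)$ is strictly increasing on $[0,1]$. Define
$$f=\begin{cases}T&\text{on }[0,v_1],\\ \varphi_i\circ\psi_i&\text{on }(v_i,v_{i+1}],\quad1\le i<r,\\ \varphi_r\circ R\circ\psi_r&\text{on }(v_r,1].\end{cases}$$
The interior cuts are $\frac12,v_1,\dots,v_r$, so $f$ has $N$ branches. Furthermore,
$$f^2=\varphi_i\circ T\circ\varphi_i^{-1}\ \text{ on }J_i\setminus J_{i+1}\quad(1\le i<r),\qquad f^2=\varphi_r\circ Q\circ\varphi_r^{-1}\ \text{ on }J_r.\tag{8}$$

*The entropy is zero.* After at most one step, an orbit passes through at most $r+1$ successive stages. In stage $0$ it follows $T$ in $[0,v]\setminus J_1$. In stage $i$, for $1\le i<r$, every second point lies in $J_i\setminus J_{i+1}$. In stage $r$ every second point lies in $J_r$. By (8), the letters in each stage are determined by a left–right itinerary of $T$ avoiding $J_1$, or by an itinerary of $Q$.

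Orbit segments of $T$ that avoid $J_1$ are orbit segments of $T_v$. Two of them with different itineraries are at least $\theta$ apart at some time. Since $T_v$ and $Q$ have zero entropy, both kinds of itineraries grow subexponentially in number. The stage lengths can be chosen in polynomially many ways. Hence $h=0$.

*There are many branches.* Let $n$ be large, and put
$$m=\lfloor n/(2N)\rfloor,\qquad K=\lfloor\log m\rfloor-1,\qquad\beta=b(m)/m^2.$$
Take an orbit $P$ of $T_v$ of period $2^K$. At most one periodic orbit meets $J_1$, since such an orbit contains $v$. So $P$ avoids $J_1$ for large $K$, and is an orbit of $T$.

The map $T$ permutes the pairs of endpoints of the gaps of rank $K-1$. If none of these gaps contained $\frac12$, each would map onto the next with its length doubled, which is impossible. One of them therefore contains $\frac12$, and hence all of $J_1$.

By Lemma 4.1 and (6), every $y\in J_1$ has at least $\beta$ preimages under $T_v^m$ whose orbits stay in gaps of $P$ up to time $m$. The gaps lie in $(0,v)$ and $T_v(J_1)=\{v\}$, so these orbits avoid $J_1$ before time $m$. They are thus orbits of $T$ in $(0,v)\setminus J_1$. Likewise, every point of some open interval has at least $\beta$ preimages in $(0,1)$ under $Q^m$.

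Choose a point in the $\varphi_r$-image of this last interval that is not a forward image of a cut. Pull it back through the stages $r,r-1,\dots,0$. Each stage multiplies the number of preimages by at least $\beta$. The total time is $(2r+1)m\le n$. Hence $\ell_n\ge\beta^{N-1}$, and (2) completes the proof. $\blacksquare$

Theorems 3.1 and 5.1 show that, for fixed $N$, the worst-case error in the entropy formula (1) satisfies
$$\Big(\frac{N-1}2-o(1)\Big)\frac{(\log n)^2}n\ \le\ \sup_f\Big(\frac{\log\ell_n}n-h\Big)\ \le\ \big(N-1+o(1)\big)\frac{(\log n)^2}n.$$

## 6. Does ill-posedness force distinguishable orbits?

It remains to ask whether the branches of an ordered map correspond to orbits that can be told apart at a fixed resolution. Let $\operatorname{sep}(n,\varepsilon)$ be the largest number of points any two of which are more than $\varepsilon$ apart at some time below $n$. The *polynomial entropy* and the polynomial growth rate of the branches are
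$$h_{\rm pol}=\lim_{\varepsilon\to0}\limsup_n\frac{\log\operatorname{sep}(n,\varepsilon)}{\log n},\qquad d=\limsup_n\frac{\log\ell_n}{\log n}.$$
Gomes and Carneiro (2021) proved that $h_{\rm pol}\le d+1$ and asked whether $h_{\rm pol}\ge d$. Roth, Roth and Snoha (2021) repeated the question. We use three facts about continuous interval maps from the latter paper:

- $h_{\rm pol}$ is unchanged on passing to an iterate.
- $h_{\rm pol}=\infty$ unless the map has type $2^K$ with $K$ finite.
- For a map of type $1$, every non-fixed point is wandering, that is, it has a neighbourhood that no orbit visits twice.

**Theorem 6.1.** *Every continuous $N$-branch map satisfies $h_{\rm pol}\ge d$.* $\square$

**Proof.** We may assume that the type is $2^K$ with $K$ finite. Passing to $f^{2^K}$ changes neither side, so we may assume type $1$.

Let $W$ be the finite set of non-fixed points $y$ such that $y$ or $f(y)$ is a turning point. Put $F_n(y)=\bigcup_{k<n}f^{-k}(y)$. A turning point of $f^n$ is either a fixed turning point of $f$, or lies in $F_n(y)$ for some $y\in W$. Thus
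$$\ell_n\le N+\sum_{y\in W}|F_n(y)|.\tag{9}$$

Choose $\delta>0$ with three properties. The $\delta$-neighbourhoods of the turning points are disjoint. No orbit visits the $\delta$-neighbourhood of a given point of $W$ twice. The $\delta$-neighbourhood of each fixed turning point $c$ is mapped to one side of $c$, with $c$ itself allowed.

For such $c$ we have $f^{-1}(c)\subseteq\{c\}\cup W$. By compactness, choose $\varepsilon<\delta/2$ so that $|f(z)-c|\le\varepsilon$ forces $z$ to be within $\delta/2$ of $\{c\}\cup W$.

Fix $x_0\in F_n(y)$, with $f^k(x_0)=y$ and $k<n$. We count the $x\in F_n(y)$ that satisfy $|f^j(x)-f^j(x_0)|\le\varepsilon$ for all $j<n$. The orbit of such an $x$ visits the $\delta$-neighbourhood of $y$ only once, so $f^k(x)=y$.

Reconstruct $x$ backward from $y$. Given $f^{j+1}(x)$, there is only one possibility for $f^j(x)$ unless a turning point $c$ is within $\varepsilon$ of $f^j(x_0)$. In that case there are at most two, on opposite sides of $c$.

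If $c$ is not fixed, it belongs to $W$, and this case occurs for at most $|W|$ values of $j$. If $c$ is fixed and $j\ge1$, then $f^{j-1}(x_0)$ is within $\delta/2$ of $W$ or of $c$. The first alternative occurs for at most $|W|$ values of $j$. Under the second, $f^{j-1}(x)$ is within $\delta$ of $c$, so the side of $f^j(x)$ is prescribed.

Including $j=0$, there are at most $2|W|+1$ binary choices. Applying this at each point of a maximal $(n,\varepsilon)$-separated subset of $F_n(y)$ gives
$$|F_n(y)|\le2^{2|W|+1}\operatorname{sep}(n,\varepsilon).$$
The theorem follows from (9). $\blacksquare$

## Epilogue

For a continuous piecewise monotone map, the greatest ill-posedness compatible with zero entropy is, up to a polynomial factor, the number of binary partitions of $n$. Every map of type $2^\infty$ attains it, and a single iterate beyond the stated bound forces chaos. This gives the branch-counting part of Sengupta's proposal a necessary and sufficient form, with no condition on graphical limits.

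Two limitations remain. Chaos here means positive entropy, and we do not characterize the weaker Li–Yorke chaos. For discontinuous maps, the optimal coefficient of $(\log n)^2$ is shown to lie between $(N-1)/2$ and $N-1$, but its exact value is not determined.
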